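\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\fC}{{\mathfrak C}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\finproof}{{\hfill\rule{5pt}{5pt}}}

\begin{document}

\begin{center}
{\Large\textsf{A short proof of the quantisation theorem\\[4pt]
for $R$-matrix (super) Yangians}}

\vspace{6mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
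We give a short, self-contained proof that the RTT Yangian of
$\fg=so(M)$, $sp(N)$ or $osp(M|N)$ is a homogeneous quantisation of
$\fg[x]$, flatness included. One representation supplies both the bracket
of the classical limit and the independence of its generators.
\end{abstract}

\noindent MSC number: 17B37, 81R50

\section{Introduction}

Drinfel'd \cite{Dri85,Dri86} introduced the Yangian of a simple Lie
algebra $\fa$ as the solution of a deformation problem: it is a graded
deformation of the Hopf algebra $U(\fa[x])$ in the direction of the
standard cobracket. Among its presentations, the RTT one \cite{FRT} has the
simplest coproduct, and it carries over readily to superalgebras. Arnaudon,
Avan, Cramp\'e, Frappat and Ragoucy \cite{AACFR} treated $\fg=so(M)$,
$sp(N)$ and $osp(M|N)$ together, using an $R$-matrix which goes back to
\cite{ZZ}. Their main theorem \cite[Theorem 3.3]{AACFR} states that the RTT
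algebra, divided by the relation $T^t(u-\kappa)T(u)=1$, is a homogeneous
quantisation of $\fg[x]$.

The delicate point is flatness. The leading terms of the relations show that
the classical limit is a quotient of $U(\fg[x])$, and one must exclude a
proper quotient. The most elementary complete argument known to us is that
of Arnaudon, Molev and Ragoucy \cite[\S3]{AMR} for $so(M)$ and $sp(N)$,
modelled on \cite{Naz}. It matches the leading terms, entry by entry, with
the commutation relations of $\fg[x]$. It then proves that tensor products
of evaluation modules separate the elements of $U(\fg[x])$, lifts these
modules to the Yangian, and follows degrees in the evaluation parameters.
For $osp(M|N)$ a detailed proof is due to Guay and Kettle; see
\cite[\S2]{Mol} and the thesis \cite{Ket} (we have not consulted the
latter). Wendlandt \cite{Wen} covers all simple Lie algebras by means of the
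universal $R$-matrix and an $r$-matrix presentation of the current algebra.

For Drinfel'd's presentations of non-super Yangians, flatness has also been
derived from the coproduct. The proof in \cite[Proposition 2.2]{GRW},
credited there to Nakajima and Drinfel'd, uses the classification of the
co-Poisson Hopf ideals of $U(\fa[x])$. That of Tsymbaliuk and Weekes
\cite[Appendix B]{FT} uses Drinfel'd's module $\fa\oplus\CC$. We take from
these works the idea of reducing flatness to a statement about generators,
and from \cite{AMR} the normalised vector representation.

Our simplification is to construct the comparison map in the opposite
direction, from the Yangian to $\fg[x]$. In the classical limit, the entries
of $T(u)$ span a space $\fp$ of primitive elements. From the RTT relation we
retain only that $\fp$ is closed under brackets. The vector representation
sends a spanning set of $\fp$ to a basis of $\fg[x]$, so it is an
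isomorphism of Lie superalgebras $\fp\to\fg[x]$. A classical lemma on
primitive elements then identifies the limit with $U(\fg[x])$.

Thus no structure constant is computed, and the super case is no longer than
the ordinary one. We need neither the central series, nor a separating
family of modules, nor the universal $R$-matrix, nor even the
Poincar\'e--Birkhoff--Witt theorem for $\fg[x]$. The Yang--Baxter equation,
which \cite{AACFR} obtains by direct computation and \cite{AMR} quotes, is
proved here by the familiar method of comparing residues. No result of the
works above is assumed.

Section \ref{sect:general} introduces the $R$-matrix and proves the
Yang--Baxter equation. Section \ref{sect:yangians} defines the Yangian and
proves the theorem. Section \ref{sect:compl}, which the proof does not use,
records a basis and two equivalent forms of the defining relations.

\section{General setting}\label{sect:general}

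The notation follows \cite{AACFR}. All tensor products and brackets are
$\mathbb Z_2$-graded, and ``algebra'' includes ``superalgebra''. Fix
$M,N\ge0$ with $N$ even, and $\theta_0=\pm1$. Let $V$ have basis
$e_1,\dots,e_{M+N}$, with parities given by $(-1)^{[i]}=\theta_0$ for
$i\le M$ and $(-1)^{[i]}=-\theta_0$ for $i>M$. Put $\theta_i=1$ for
$1\le i\le M+N/2$ and $\theta_i=-1$ for larger $i$. Put $\bar\imath=M+1-i$
for $i\le M$ and $\bar\imath=2M+N+1-i$ for $i>M$. Then
$\theta_i\theta_{\bar\imath}=\theta_0(-1)^{[i]}$.

\begin{definition}
The transposition $t$ of $\End V$ and the Lie superalgebra $\fg$ are
\[
  E_{ij}^{\,t}=(-1)^{[i][j]+[j]}\theta_i\theta_j\,E_{\bar\jmath\bar\imath},
  \qquad \fg=\{X\in\End V:\ X^t=-X\}.
\]
\end{definition}
The map $t$ is the adjoint for the form
$\langle e_i,e_j\rangle=\theta_i\delta_{j\bar\imath}$. It is an involution,
and $(XZ)^t=(-1)^{[X][Z]}Z^tX^t$. Hence $\fg=osp(M|N)$, which is $so(M)$ for
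$N=0$ and $sp(N)$ for $M=0$.

\begin{definition}
Let $P=\sum_{i,j}(-1)^{[j]}E_{ij}\otimes E_{ji}$ be the graded permutation
of $V\otimes V$. Set $K=P^{t_1}$, $\Omega=P-K$,
$2\kappa=\theta_0(M-N-2)$ and
\[
  R(u)=1+\frac Pu-\frac K{u+\kappa}=1+\frac{\Omega}{u}+O(u^{-2}).
\]
\end{definition}
Explicitly, $K(\xi\otimes\eta)=\theta_0\langle\xi,\eta\rangle
\sum_j\theta_j\,e_{\bar\jmath}\otimes e_j$, whence
\begin{equation}\label{eq:PK}
  P^2=1,\qquad PK=KP=\theta_0K,\qquad K^2=\theta_0(M-N)K.
\end{equation}
In particular $K_{21}=K$, so that $P^{t_2}=K$ and $R_{21}(u)=R(u)$. Applying
$t_1$ to $PX_1=X_2P$ and to $X_1P=PX_2$ gives
\begin{equation}\label{eq:KX}
  X_1^tK=X_2K,\qquad KX_1^t=KX_2\qquad(X\in\End V).
\end{equation}
Both partial transpositions change the sign of $\Omega$, so
$\Omega\in\fg\otimes\fg$. Since $\str_2(PX_2)=X$, we have
$\str_2(\Omega X_2)=X-X^t=2X$ for $X\in\fg$. Therefore $\Omega/2$ is the
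Casimir tensor of the supertrace form, and
\begin{equation}\label{eq:Omega}
  \Omega=\sum_a X_a\otimes X^a
  \quad\text{for two homogeneous bases $(X_a)$, $(X^a)$ of $\fg$.}
\end{equation}

\begin{proposition}\label{prop:R}
One has $R^{t_1}(u)=R^{t_2}(u)=R(-u-\kappa)$ and $R(u)R(-u)=1-u^{-2}$.
\end{proposition}
\textbf{Proof:} Each partial transposition exchanges $P$ and $K$, which
gives the first claim. By (\ref{eq:PK}),
\[
  R(u)R(-u)=1-\frac1{u^2}
  +\frac{2\kappa+2\theta_0-\theta_0(M-N)}{u^2-\kappa^2}\,K ,
\]
and the last numerator is zero. \finproof

\begin{theorem}\label{thm:YBE}
The Yang--Baxter equation holds:
\begin{equation}\label{eq:YBE}
  R_{12}(u)R_{13}(u+v)R_{23}(v)=R_{23}(v)R_{13}(u+v)R_{12}(u).
\end{equation}
\end{theorem}
\textbf{Proof:} For distinct $a,b,c$ we have
$P_{ab}R_{ac}(w)=R_{bc}(w)P_{ab}$ and, by (\ref{eq:KX}) and
Proposition~\ref{prop:R},
\[
  K_{ab}R_{ac}(w)=K_{ab}R_{bc}(-w-\kappa),\qquad
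  R_{ac}(w)K_{ab}=R_{bc}(-w-\kappa)K_{ab}.
\]
Fix $u\ne0,\pm\kappa$. Both sides of (\ref{eq:YBE}) are rational in $v$,
tend to $R_{12}(u)$ at infinity, and have at most simple poles, at
$v=0,\,-u,\,-\kappa,\,-u-\kappa$. It suffices to compare the residues. In
this order, the rules above and $R(u)R(-u)=1-u^{-2}$ give
\begin{gather*}
  R_{12}(u)R_{13}(u)P_{23}=P_{23}R_{13}(u)R_{12}(u),\\
  R_{12}(u)P_{13}R_{23}(-u)=(1-u^{-2})P_{13}=R_{23}(-u)P_{13}R_{12}(u),\\
  R_{12}(u)R_{13}(u-\kappa)K_{23}=(1-u^{-2})K_{23}
     =K_{23}R_{13}(u-\kappa)R_{12}(u),\\
  R_{12}(u)K_{13}R_{23}(-u-\kappa)=R_{12}(u)K_{13}R_{12}(u)
     =R_{23}(-u-\kappa)K_{13}R_{12}(u).
\end{gather*}
If $\kappa=0$ the poles coincide in pairs; they remain simple, and their
residues add. \finproof

\medskip
Label the three spaces $0,1,2$ and replace $(u,v)$ by
$\big((u-x)/\hbar,\,(x-y)/\hbar\big)$. The terms of order $\hbar^2$ in
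(\ref{eq:YBE}) give the classical Yang--Baxter equation
\begin{equation}\label{eq:CYBE}
  \left[\frac{\Omega_{01}}{u-x},\frac{\Omega_{02}}{u-y}\right]
  =-\left[\frac{\Omega_{01}}{u-x}+\frac{\Omega_{02}}{u-y},
          \frac{\Omega_{12}}{x-y}\right].
\end{equation}

\section{Yangians}\label{sect:yangians}

Let $\cU(R)$ be generated by the entries $T^{ij}_{(n)}$, of parity
$[i]+[j]$, of the even matrix
\[
  T(u)=1+\sum_{n\ge1}T_{(n)}u^{-n},\qquad
  T_{(n)}=\sum_{i,j}(-1)^{[i][j]+[j]}E_{ij}\otimes T^{ij}_{(n)},
\]
subject to
\begin{equation}\label{eq:RTT}
  R_{12}(u-v)\,T_1(u)\,T_2(v)=T_2(v)\,T_1(u)\,R_{12}(u-v).
\end{equation}
The signs in $T_{(n)}$ make even matrices multiply by the usual rule, and
play no further part. We expand $R(u-v)$ in powers of $u^{-1}$, which is
equivalent to clearing denominators. The \emph{Yangian} is $Y=\cU(R)/\cI$,
where $\cI$ is the ideal imposing
\begin{equation}\label{eq:unit}
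  T^t(u-\kappa)\,T(u)=1 .
\end{equation}
Here $t$ acts on the factor $\End V$. For a matrix $G$ over an algebra, $G'$
and $G''$ denote its copies with entries in the first and second factors of
the tensor square of that algebra.

\begin{proposition}
The formulas $\Delta(T(u))=T'(u)T''(u)$, $\epsilon(T(u))=1$ and
$S(T(u))=T(u)^{-1}$ make $\cU(R)$ and $Y$ Hopf algebras.
\end{proposition}
\textbf{Proof:} The entries of $T'$ supercommute with those of $T''$. So
$T'_1$ commutes with $T''_2$, $T'_2$ commutes with $T''_1$, and
$(T'T'')^t=(T'')^t(T')^t$. Hence each of (\ref{eq:RTT}), (\ref{eq:unit})
passes from $T'$ and $T''$ to $T'T''$. The matrix $1$ also satisfies both,
so we have bialgebras. Giving $T_{(n)}$ weight $n$ defines a bialgebra
filtration whose weight zero part is $\CC$. The convolution series
$S=\sum_{k\ge0}(\epsilon-\id)^{*k}$ is therefore finite on each element and
is an antipode. The antipode axiom reads $S(T(u))T(u)=1$. \finproof

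\begin{definition}\label{def:quant}
Let $\fC$ be the Casimir tensor of an even non-degenerate invariant form
$\fB$ on $\fg$. Grade $\fg[x]$ by $\deg x=1$ and give it the cobracket
\[
  (\delta f)(x,y)=2\left[f(x)\otimes1+1\otimes f(y),\frac{\fC}{x-y}\right].
\]
A homogeneous quantisation of $(\fg[x],\delta)$ is a graded Hopf algebra $A$
over $\CC[\hbar]$, with $\deg\hbar=1$, such that
\begin{itemize}
\item[(i)] $A$ is a free $\CC[\hbar]$-module;
\item[(ii)] $A/\hbar A\simeq U(\fg[x])$ as graded Hopf algebras;
\item[(iii)] if $a\in A$ reduces to $f\in\fg[x]$, then
  $\hbar^{-1}(\Delta-\Delta^{op})(a)$ reduces to $\delta f$.
\end{itemize}
The Hopf algebra $A/(\hbar-1)A$ is given the same name.
\end{definition}
Completing $A$ gives the version over $\CC[[\hbar]]$. Since $U(\fg[x])$ is
cocommutative, the reduction in (iii) depends only on $f$, so (iii) may be
checked on lifts of a basis.

The next lemma is classical (see \cite{MM}). Its proof is an abstract form
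of the symmetrisation used in \cite[Lemma 3.5]{AMR}.

\begin{lemma}\label{lem:prim}
Let $H$ be a complex bialgebra generated by a $\mathbb Z_2$-graded space
$\fp$ of primitive elements, with $[\fp,\fp]\subset\fp$. Then $U(\fp)\to H$
is an isomorphism of bialgebras. The ordered monomials in a homogeneous
basis of $\fp$, with no odd factor repeated, form a basis of $H$.
\end{lemma}
\textbf{Proof:} The map is onto and these monomials span $U(\fp)$, so it is
enough to show that they are independent in $H$. Let
$D_n=(\id-\epsilon)^{\otimes n}\Delta^{(n)}:H\to H^{\otimes n}$. The
iterated coproduct $\Delta^{(n)}$ distributes the factors of a monomial
$p_1\cdots p_k$ among $n$ places in all possible ways, and
$(\id-\epsilon)^{\otimes n}$ removes the terms with an empty place. So $D_n$
kills the monomial if $k<n$, and
\[
  D_n(p_1\cdots p_n)=\sum_{\sigma\in S_n}\pm\,
  p_{\sigma(1)}\otimes\dots\otimes p_{\sigma(n)} .
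\]
Only even factors repeat, so $p_1\otimes\dots\otimes p_n$ has a positive
coefficient here, and it occurs for no other ordered monomial of length $n$.
Applying $D_n$ to a linear relation among monomials of length at most $n$
thus shows that those of length $n$ have coefficient zero. \finproof

\begin{theorem}\label{thm:main}
Let $\fg$ be a simple Lie (super)algebra of type $so(M)$, $sp(N)$ or
$osp(M|N)$. For every choice of $\fB$, the Hopf algebra $Y=\cU(R)/\cI$ is a
homogeneous quantisation of $(\fg[x],\delta)$.
\end{theorem}
\textbf{Proof:} By Schur's lemma $\fC$ is a non-zero multiple of $\Omega$.
The graded automorphism $f(x)\mapsto f(\lambda x)$ identifies
$(\fg[x],\lambda\delta)$ with $(\fg[x],\delta)$, so we may assume
$2\fC=-\Omega$. As in \cite{AACFR}, put
\[
  F(u)=\frac{T(u/\hbar)-1}{\hbar}=\sum_{n\ge0}F_n\,u^{-n-1},
  \qquad F_n=\hbar^nT_{(n+1)} .
\]
Let $A\subset Y[\hbar]$ be the $\CC[\hbar]$-subalgebra generated by the
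entries of the $F_n$, graded by powers of $\hbar$. It is the Rees algebra of
the filtration of $Y$ given by $\deg T_{(n+1)}=n$. If $(b)$ is a basis of
$Y$ adapted to this filtration, then $(\hbar^{\deg b}\,b)$ is a
$\CC[\hbar]$-basis of $A$. This gives (i) and $A/(\hbar-1)A=Y$. Moreover $A$
is a graded Hopf algebra, because
\begin{equation}\label{eq:DeltaF}
  \Delta(F)=F'+F''+\hbar F'F'',\qquad \epsilon(F)=0,\qquad
  S(F)=-F(1+\hbar F)^{-1}.
\end{equation}
Let $H=A/\hbar A$, let $\bar F$ be the image of $F$, and let $\fp\subset H$
be the span of the entries of all the $\bar F_n$. The space $\fp$ generates
$H$, and its elements are primitive by (\ref{eq:DeltaF}).

\medskip\noindent
\emph{Step 1: the relations.} Write $F_1=F_1(u)$, $F_2=F_2(v)$ for the
copies of $F$ in two auxiliary spaces, and
$r=\frac P{u-v}-\frac K{u-v+\hbar\kappa}$. In terms of $F$, the relations
(\ref{eq:unit}) and (\ref{eq:RTT}) become
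\begin{gather}
  F^t(u-\hbar\kappa)+F(u)=-\hbar\,F^t(u-\hbar\kappa)F(u),\label{eq:relA}\\
  [F_1,F_2]=[F_1+F_2,\,r]+\hbar\,(F_2F_1\,r-r\,F_1F_2).\label{eq:relB}
\end{gather}
Modulo $\hbar$, (\ref{eq:relA}) says that $\bar F_n\in\fg\otimes H$. With
the basis $(X_a)$ of (\ref{eq:Omega}) we may therefore write
\[
  \bar F_n=\sum_aX_a\otimes p^a_n ,
\]
and the $p^a_n$ span $\fp$. Modulo $\hbar$, the right-hand side of
(\ref{eq:relB}) is linear in $\bar F$, so its coefficients have entries in
$\fp$. On the left-hand side the entries are, up to sign, the brackets of
any two entries of $\bar F$. Hence $[\fp,\fp]\subset\fp$, and
Lemma~\ref{lem:prim} gives $H=U(\fp)$.

\medskip\noindent
\emph{Step 2: the representation.} There is a scalar series
$\varphi(u)=1+\sum_{n\ge1}\varphi_nu^{-n}$ with
\[
  \varphi(u-\kappa)\,\varphi(u)=(1-u^{-2})^{-1}.
\]
Indeed, the coefficient of $u^{-n}$ on the left is $2\varphi_n$ plus a
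polynomial in the earlier coefficients. In particular $\varphi_1=0$, so
\[
  L(u)=\varphi(u)R(u)=1+\sum_{n\ge1}L_nu^{-n}\qquad\text{has}\qquad
  L_1=\Omega .
\]
Regard $L(u-z)$ as a matrix whose entries lie in the second copy of
$\End V$, with $z$ an indeterminate. It satisfies (\ref{eq:RTT}) by
Theorem~\ref{thm:YBE}. It satisfies (\ref{eq:unit}) because
$R^{t_1}(u-\kappa)R(u)=R(-u)R(u)=1-u^{-2}$. So $T(u)\mapsto L(u-z)$ defines
a homomorphism $Y\to(\End V)[z]$. Extend it $\CC[\hbar]$-linearly and put
$z=x/\hbar$. Then
\[
  F(u)\longmapsto\sum_{n\ge1}\hbar^{n-1}L_n\,(u-x)^{-n},
\]
so $A$ is mapped into $(\End V)[x,\hbar]$. Setting $\hbar=0$ yields an
algebra homomorphism $\rho:H\to(\End V)[x]$ with
\begin{equation}\label{eq:rho}
  \bar F(u)\longmapsto\frac{\Omega}{u-x},\qquad\text{that is,}\qquad
  \rho(p^a_n)=X^ax^n .
\end{equation}
The $p^a_n$ span $\fp$, and their images form a basis of $\fg[x]$. So $\rho$
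restricts to a graded bijection $\fp\to\fg[x]$. It preserves brackets
because $\rho$ is an algebra homomorphism. Thus $H=U(\fp)\simeq U(\fg[x])$,
which is (ii).

\medskip\noindent
\emph{Step 3: the cobracket.} By (\ref{eq:DeltaF}),
\[
  \hbar^{-1}(\Delta-\Delta^{op})F(u)=[F'(u),F''(u)].
\]
Modulo $\hbar$, the entries of this matrix lie in $\fp\otimes\fp$, and
(\ref{eq:rho}) identifies it with the left-hand side of (\ref{eq:CYBE}).
Since $2\fC=-\Omega$, the right-hand side of (\ref{eq:CYBE}) is
$(\id\otimes\delta)\big(\Omega/(u-x)\big)$. Comparing coefficients of
$X_au^{-n-1}$ gives (iii) on the basis $X^ax^n$. \finproof

\medskip\noindent
\textbf{Remark:} The simplicity of $\fg$ served only to normalise $\fC$.
With $2\fC=-\Omega$ the theorem holds for all $M$ and all even $N$.

\section{Bases and equivalent presentations}\label{sect:compl}

We close with three complements, which connect Theorem~\ref{thm:main} with
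the formulations in \cite{AACFR,AMR}.

First, write $\frac12(T_{(n)}-T_{(n)}^t)=\sum_aX_a\otimes T^a_{(n)}$. Then
$\hbar^nT^a_{(n+1)}\in A$ lifts $p^a_n$. By Lemma~\ref{lem:prim}, the
ordered monomials in these lifts, with no odd factor repeated, reduce to a
basis of $H$. They span $A$ by induction on the degree, and they are
independent because $A$ is free. Setting $\hbar=1$ shows that the ordered
monomials in the $T^a_{(n)}$ form a basis of $Y$. This is the
Poincar\'e--Birkhoff--Witt theorem for the Yangian.

Second, one may define the deformation by generators and relations. Let
$\widetilde A$ be the graded $\CC[\hbar]$-algebra generated by the entries
of the $F_n$, subject only to (\ref{eq:relA}) and (\ref{eq:relB}). The
computation in Step~1 applies to $\widetilde A/\hbar\widetilde A$, so the
same ordered monomials span it, and hence span $\widetilde A$. Their images
form a basis of $A$, so $\widetilde A\to A$ is an isomorphism.

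Third, \cite{AACFR} also writes (\ref{eq:unit}) as a scalar equation
$c(u)=1$. We recall why this defines the same ideal. In $\cU(R)$ put
$C(v)=T^t(v-\kappa)T(v)$ and $\widetilde C(v)=T(v)T^t(v-\kappa)$. Taking the
residue of (\ref{eq:RTT}) at $u=v-\kappa$ gives
\[
  K\,T_1(v-\kappa)T_2(v)=T_2(v)T_1(v-\kappa)\,K .
\]
(For $\kappa=0$ the residue also contains terms in $P$, which cancel.) By
(\ref{eq:KX}) this reads $KC_2(v)=\widetilde C_2(v)K$. Applying $t_1$ gives
$PC_2(v)=\widetilde C_2(v)P$, that is, $C_1(v)=\widetilde C_2(v)$. So $C(v)$
is a scalar matrix $c(v)\,1$, and $\cI$ is generated by the coefficients of
$c(v)-1$.

\end{document}
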